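\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\SO{\operatorname{SO}}
\newcommand\Rot{\operatorname{Rot}}
\newcommand\Dil{\operatorname{Dil}}

\begin{document}

\title[A short proof of averaged Navier-Stokes blowup]{A short proof of finite time blowup for an averaged Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that the nonlinearity of the three-dimensional Navier-Stokes equation can be averaged over rotations, dilations and Fourier multipliers of order zero in such a way that the energy identity survives, and yet some solution with Schwartz initial data blows up in finite time. We give a short, self-contained proof of this theorem. Tao's delay circuit is replaced by a nearest-neighbour chain modelled on the Toda lattice. Each link of the chain feels the earlier ones only through a monotone input, and as a result the blowup follows from an induction with just two hypotheses. The chain is realised as an averaged Euler operator by a reproducing formula for vector fields of positive helicity.
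\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main result}

This paper gives a new proof of a theorem of Tao \cite{tao}, according to which the energy identity and the usual function space estimates on the nonlinearity are not enough to establish global regularity for the Navier-Stokes equation on $\R^3$. We first recall the definitions needed to state it.

Let $H := H^{10}_{\mathrm{df}}(\R^3)$ be the space of divergence-free vector fields $u: \R^3 \to \R^3$ of Sobolev class $H^{10}$, and write $\langle u,v \rangle := \int_{\R^3} u \cdot v$. With unit viscosity, and with the pressure projected away, the Navier-Stokes equation reads $\partial_t u = \Delta u + B(u,u)$. Here the \emph{Euler bilinear operator} $B: H \times H \to H^*$ is given by the bounded trilinear form
$$ \langle B(u,v), w \rangle := -\frac12 \int_{\R^3} \big( (u \cdot \nabla) v + (v \cdot \nabla) u \big) \cdot w .$$

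For $R \in \SO(3)$ and $\lambda > 0$, set
$$ \Rot_R u(x) := R u(R^{-1} x), \qquad \Dil_\lambda u(x) := \lambda^{3/2} u(\lambda x).$$
A \emph{real Fourier multiplier of order $0$} is an operator $\widehat{m(D) u} := m \hat u$ whose scalar symbol $m$ is smooth on $\R^3 \setminus \{0\}$, satisfies $m(-\xi) = \overline{m(\xi)}$, and has
$$ \|m\|_k := \sup_{\xi \neq 0} |\xi|^k |\nabla^k m(\xi)| < \infty \qquad (k = 0,1,2,\dots).$$
An \emph{averaged Euler bilinear operator} is an operator $\tilde B: H \times H \to H^*$ of the form
\begin{equation}\label{avg-def}
\langle \tilde B(u,v), w \rangle = \E \langle B(U_1 u, U_2 v), U_3 w \rangle, \qquad U_j = m_j(D) \Rot_{R_j} \Dil_{\lambda_j}.
\end{equation}
In this formula the $R_j$ are random rotations, the $\lambda_j$ are random elements of a fixed compact subset of $(0,+\infty)$, and the $m_j(D)$ are random real Fourier multipliers of order $0$ (Borel measurable with respect to the above seminorms) such that $\E \|m_1\|_{k_1} \|m_2\|_{k_2} \|m_3\|_{k_3} < \infty$ for all $k_1,k_2,k_3$. A \emph{global mild solution} of
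\begin{equation}\label{ans}
\partial_t u = \Delta u + \tilde B(u,u), \qquad u(0) = u_0
\end{equation}
is a continuous map $u: [0,+\infty) \to H$ such that
$$ u(t) = e^{t\Delta} u_0 + \int_0^t e^{(t-s)\Delta} \tilde B(u(s),u(s))\, ds \qquad (t \geq 0).$$

\begin{theorem}[Blowup for an averaged equation; {\cite[Theorem 1.5]{tao}}]\label{main}
One can find a symmetric averaged Euler bilinear operator $\tilde B$ with
\begin{equation}\label{cancel}
\langle \tilde B(u,u), u \rangle = 0 \quad \text{for all } u \in H,
\end{equation}
and a divergence-free Schwartz field $u_0$, for which \eqref{ans} has no global mild solution.
\end{theorem}

The proof below quotes no result from \cite{tao}, and uses nothing beyond basic Fourier analysis and Gronwall's inequality. It also applies to every supercritical power of the Laplacian (Remark \ref{hyper}).

Let us place the argument among earlier ones. Behind Theorem \ref{main} lies the problem of finding an energy-conserving shell model which blows up despite a dissipation of the strength seen in three dimensions. The Katz-Pavlovi\'c (or Desnyansky-Novikov) model blows up when the dissipation is weaker than this \cite{kp}, \cite{ches}, but at the three-dimensional scaling one has the regularity theorems of \cite{bmr}, \cite{zhang}. The Obukhov model is regular even without dissipation \cite{kz}. Tao got around these obstructions with a circuit of four modes and five quadratic gates per scale, and Coiculescu \cite{coic} carried Tao's method over to fractional dissipation. We know of no earlier proof of Theorem \ref{main} by a different method.

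Two simpler shell models have appeared recently. Palasek \cite{palasek} proved blowup for a viscous Obukhov model with super-exponentially spaced shells, in the presence of a smooth external force. Cheskidov, Dai and Palasek \cite[\S 1.2]{cdp} announced unforced blowup, near the three-dimensional scaling, for an Obukhov model with a small Katz-Pavlovi\'c term added, deferring the proof to a companion paper. Their system is the closest to ours: every second coupling in our chain is of their type. Both of these results concern systems of ODE and not the equation \eqref{ans}. Finally, the blowup for the true Navier-Stokes equation reported in \cite{openai} (see also \cite{lr}) uses an external force, and so does not contain Theorem \ref{main}.

\subsection{Overview of proof}\label{overview}

We keep the plan of \cite{tao}: we show that certain ``cascade operators'' built from wavelets are averages of $B$, and then exhibit a cascade operator which causes blowup. Both parts are carried out differently.

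Up to dissipative terms, the wavelet coefficients $x_0, y_0, x_1, y_1, \dots$ of our solution will obey
\begin{equation}\label{chain}
\begin{split}
\partial_t x_n &= a_{n-1} y_{n-1}^2 - a_n y_n^2 - \eps a_n x_n y_n, \\
\partial_t y_n &= a_n (x_n - x_{n+1}) y_n + \eps a_n x_n^2,
\end{split}
\end{equation}
where $y_{-1} := 0$, the $a_n$ grow geometrically, and $\eps$ is small. For $\eps = 0$ and constant $a_n$ this is, up to normalisation, the Toda lattice \cite{toda} in the variables of Flaschka \cite{flaschka}, and $x_n$ is the momentum of the $n^{\mathrm{th}}$ particle. A single link
$$ \partial_t x = -y^2, \qquad \partial_t y = (x-z) y, \qquad \partial_t z = y^2 $$
has the solution
$$ x = \frac{1 - \tanh t}{2}, \qquad y = \frac{\operatorname{sech} t}{\sqrt 2}, \qquad z = \frac{1 + \tanh t}{2},$$
an elastic collision in which one particle hands its momentum to the next. One can thus picture \eqref{chain} as a Newton's cradle whose collisions come faster and faster. The $\eps$ terms serve to move $y_n$ away from zero once $x_n$ is excited. This use of a weak ``pump'' to seed an ``amplifier'' is due to Tao \cite[\S 5]{tao}, and is also the mechanism of \cite{cdp}. The use of localised energy inequalities, and of an induction over rescaled checkpoint times, likewise comes from \cite{tao}.

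The advantage of \eqref{chain} is that the momentum
$$ p_n(t) = a_{n-1} \int_0^t y_{n-1}^2 $$
delivered to $x_n$ is non-decreasing, and is the only way in which the earlier modes act on $x_n$ and $y_n$. We can therefore allow $p_n$ to be an arbitrary non-decreasing function, and forget the earlier modes altogether. The later modes need no separate analysis either, because an energy inequality bounds all of them at once by $p_{n+1}$. What remains is a statement about one link: if the input $p_n$ reaches some level abruptly, then the output $p_{n+1}$ soon reaches one eighth of that level, again abruptly. Here ``abruptly'' just means that $a_n \int_0^t p_n$ is still bounded at the time of arrival. These two conditions, on level and on abruptness, take the place of the fifteen conditions propagated in \cite[\S 6]{tao}. The factor of eight is affordable because we space the frequencies widely.

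For the averaging, \cite[\S 3]{tao} transforms the trilinear symbol of $B$ in nine steps. We instead average each of the three arguments of $B$ separately. It turns out that the rank one operator $u \mapsto \langle u, \psi \rangle \phi$ is itself an average of operators $m(D) \Rot_R \Dil_\lambda$, as soon as $\phi$ and $\psi$ both have positive helicity in the sense of \cite{cm}, \cite{waleffe}. This is a variant of the Calder\'on reproducing formula and of the orthogonality relations in \cite{dm}, \cite{gmp}. After that, the symbol of $B$ only has to be evaluated at one point.

Section \ref{avg-sec} contains the averaging argument. Section \ref{ode-sec} derives the inequalities obeyed by the chain, Section \ref{link-sec} treats one link, and Section \ref{blowup-sec} runs the induction.

\section{Notation}\label{notation}

We write $X \lesssim Y$ or $X = O(Y)$ when $|X|$ is at most a constant multiple of $Y$. The dot product on $\C^3$ is bilinear, $h^*$ is the conjugate transpose of a column vector $h$, and orthogonality in $\C^3$ is meant in the Hermitian sense. Our Fourier transform is $\hat u(\xi) := \int_{\R^3} u(x) e^{-2\pi i x \cdot \xi}\, dx$, so that
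\begin{equation}\label{fourier}
\langle B(u,v), w \rangle = \iint b\big(\xi_1,\xi_2; \hat u(\xi_1), \hat v(\xi_2), \hat w(-\xi_1-\xi_2)\big)\, d\xi_1 d\xi_2
\end{equation}
with
$$ b(\xi_1,\xi_2; h_1,h_2,h_3) := -\pi i \big( (h_1 \cdot \xi_2)(h_2 \cdot h_3) + (h_2 \cdot \xi_1)(h_1 \cdot h_3) \big).$$
A change of variables gives the scaling law
\begin{equation}\label{scaling}
\langle B(\Dil_\lambda u, \Dil_\lambda v), \Dil_\lambda w \rangle = \lambda^{5/2} \langle B(u,v), w \rangle.
\end{equation}

For $\xi \neq 0$, let $Q_\xi \in \SO(3)$ be the right-handed quarter turn about $\xi$. It has the simple eigenvalues $1, i, -i$, and its $(-i)$-eigenspace is the complex line
$$ L_\xi := \{ h \in \C^3 : i \xi \times h = |\xi| h \}.$$
This line is orthogonal to $\xi$, its complex conjugate is $L_{-\xi}$, and the orthogonal projection $\Pi_\xi$ onto it depends smoothly on $\xi$. We call a real vector field $\phi$ \emph{helical} if $\hat \phi$ is smooth, is compactly supported in $\R^3 \setminus \{0\}$, and satisfies $\hat \phi(\xi) \in L_\xi$ for all $\xi \neq 0$. Helical fields are Schwartz and divergence-free, and their dilates are helical.

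Such fields are easy to produce. Given $\zeta \neq 0$, a non-zero $h \in L_\zeta$, and a smooth $\chi \geq 0$ supported in a small ball around $\zeta$ with $\chi(\zeta) > 0$, the formula
\begin{equation}\label{packet}
\hat \phi(\xi) := \chi(\xi) \Pi_\xi h + \overline{\chi(-\xi) \Pi_{-\xi} h}
\end{equation}
defines a non-zero helical field with frequencies near $\pm \zeta$.

\section{Cascade operators as averages}\label{avg-sec}

We work with the following variant of the local cascade operators of \cite{tao}.

\begin{definition}[Helical cascade operators]\label{casc}
Let $N \geq 11$. A \emph{basic helical cascade operator} of ratio $N$ is an operator $C: H \times H \to H^*$ of the form
\begin{equation}\label{casc-def}
\langle C(u,v), w \rangle = \sum_{n \geq 0} N^{5n/2} \langle u, \Dil_{N^n} \psi^1 \rangle \langle v, \Dil_{N^n} \psi^2 \rangle \langle w, \Dil_{N^n} \psi^3 \rangle,
\end{equation}
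where the \emph{profiles} $\psi^1,\psi^2,\psi^3$ are helical. (Each inner product is $O(N^{-10n})$, so the sum converges.) A \emph{helical cascade operator} is a finite real linear combination of basic ones.
\end{definition}

Theorem \ref{main} is obtained by combining the next two statements.

\begin{theorem}[Cascades are averages]\label{avg}
Every helical cascade operator is an averaged Euler bilinear operator.
\end{theorem}

\begin{theorem}[A cascade which blows up]\label{blowup}
There are a symmetric helical cascade operator $\tilde B$ obeying \eqref{cancel} and a helical field $u_0$ for which \eqref{ans} has no global mild solution.
\end{theorem}

The rest of this section proves Theorem \ref{avg}. The later sections, which prove Theorem \ref{blowup}, can be read independently of it.

\subsection{First step: a reproducing formula}

Give $G := \SO(3) \times (0,+\infty)$ the measure $dg := dR\, d\lambda/\lambda$, where $dR$ is Haar probability measure. For $g = (R,\lambda)$ put $\tau_g := \Rot_R \Dil_\lambda$, so that
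$$ \widehat{\tau_g u}(\xi) = \lambda^{-3/2} R\, \hat u(\lambda^{-1} R^{-1} \xi).$$

\begin{lemma}[Reproducing formula]\label{repro}
Let $\phi, \psi$ be helical, and set
$$ m_g(\xi) := 4\pi |\xi|^3\, \widehat{\tau_g \psi}(\xi)^*\, \hat \phi(\xi).$$
Then $m_g(\xi)$ is a smooth compactly supported function of $(g,\xi) \in G \times (\R^3 \setminus \{0\})$, each $m_g(D)$ is real, and for all $u \in H$ we have
\begin{equation}\label{repro-eq}
\int_G m_g(D) \tau_g u\, dg = \langle u, \psi \rangle \phi.
\end{equation}
\end{lemma}

\begin{proof}
Smoothness is clear. If $m_g(\xi) \neq 0$ then $\xi \in \operatorname{supp} \hat \phi$ and $\lambda^{-1} R^{-1} \xi \in \operatorname{supp} \hat \psi$, which confines $(g,\xi)$ to a compact set. As $\phi$ and $\tau_g \psi$ are real, $m_g(-\xi) = \overline{m_g(\xi)}$.

Both sides of \eqref{repro-eq} are bounded operators on $L^2$, so we may take $u$ to be Schwartz. Fix $\xi \neq 0$. The Fourier transform of the left-hand side at $\xi$ is $W \hat \phi(\xi)$, where $W$ is the $3 \times 3$ matrix
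$$ W := 4\pi |\xi|^3 \int_G \widehat{\tau_g u}(\xi)\, \widehat{\tau_g \psi}(\xi)^*\, dg.$$
Since $Q_\xi$ fixes $\xi$, the substitution $R \mapsto Q_\xi R$ shows that $W = Q_\xi W Q_\xi^{-1}$. Hence $W$ preserves the eigenline $L_\xi$. Also $\widehat{\tau_g \psi}(\xi) \in L_\xi$ for every $g$, because rotations respect the cross product; hence $W$ vanishes on the orthogonal complement of $L_\xi$. It follows that $W$ acts on $L_\xi$ as multiplication by its trace.

The map $g \mapsto \eta := \lambda^{-1} R^{-1} \xi$ pushes $dg$ forward to $d\eta / (4\pi |\eta|^3)$, by polar coordinates, and $\lambda^{-3} |\xi|^3 = |\eta|^3$. Therefore
$$ \operatorname{tr} W = \int_{\R^3} \hat \psi(\eta)^* \hat u(\eta)\, d\eta = \langle u, \psi \rangle.$$
Since $\hat \phi(\xi) \in L_\xi$, this proves \eqref{repro-eq}.
\end{proof}

\subsection{Second step: an interacting triple}

As in \cite{tao}, we use a triangle of frequencies which is not equilateral.

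\begin{lemma}[An interacting triple]\label{triple}
There are helical fields $\phi^1,\phi^2,\phi^3$, with Fourier support in $\{2 < |\xi| < 6\}$, such that for all $N \geq 11$ and $n_1,n_2,n_3 \in \Z$,
$$ \langle B(\Dil_{N^{n_1}} \phi^1, \Dil_{N^{n_2}} \phi^2), \Dil_{N^{n_3}} \phi^3 \rangle =
\begin{cases} N^{5n_1/2} & \text{if } n_1 = n_2 = n_3, \\ 0 & \text{otherwise.} \end{cases}$$
\end{lemma}

\begin{proof}
Take
\begin{align*}
\zeta_1 &:= (3,0,0), & \zeta_2 &:= (0,4,0), & \zeta_3 &:= (-3,-4,0), \\
h_1 &:= (0,-i,1), & h_2 &:= (i,0,1), & h_3 &:= (-4i,3i,5).
\end{align*}
Then $\zeta_1 + \zeta_2 + \zeta_3 = 0$, $h_j \in L_{\zeta_j}$, and
$$ b(\zeta_1,\zeta_2; h_1,h_2,h_3) = -\pi i (-4i \cdot 9 + 3i \cdot 8) = -12\pi.$$
Define $\phi^j$ by \eqref{packet}, using $\zeta_j$, $h_j$ and a bump function $\chi_j$ supported within distance $\rho \leq 1/4$ of $\zeta_j$. Only two regions contribute to the integral \eqref{fourier} for $\langle B(\phi^1,\phi^2), \phi^3 \rangle$, namely those where the three frequencies are near $(\zeta_1,\zeta_2,\zeta_3)$ or near $-(\zeta_1,\zeta_2,\zeta_3)$. The two contributions are complex conjugates, and the first is
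$$ \iint \chi_1(\xi_1) \chi_2(\xi_2) \chi_3(-\xi_1-\xi_2) \big( -12\pi + O(\rho) \big)\, d\xi_1 d\xi_2,$$
which has negative real part for small $\rho$. After multiplying $\phi^3$ by a real constant we thus have $\langle B(\phi^1,\phi^2), \phi^3 \rangle = 1$, and \eqref{scaling} gives the case $n_1=n_2=n_3$.

If the $n_j$ are not all equal, we may assume by \eqref{scaling} that the largest is $0$. The frequencies of a field with $n_j < 0$ have length at most $21/(4N) < 1/2$. Those of a field with $n_j = 0$ have length within $1/4$ of $|\zeta_j|$, and the $|\zeta_j|$ are $3$, $4$ and $5$. Whether one or two of the $n_j$ are negative, the longest of the three frequencies is then longer than the other two combined. So they cannot sum to zero, and \eqref{fourier} vanishes.
\end{proof}

\subsection{Third step: summing over scales}

Real constants can be absorbed into $m_1$, so we may use any finite measure in \eqref{avg-def} in place of a probability measure. Taking disjoint unions of measure spaces, we see that the averaged Euler bilinear operators form a real vector space. It thus suffices to treat the basic operator \eqref{casc-def}.

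Let $m_{j,g}$ be the symbol which Lemma \ref{repro} attaches to the pair $\phi^j, \psi^j$, with $\phi^j$ as in Lemma \ref{triple}. These symbols vanish for $g$ outside some compact set $G_0 \subset G$. Put
$$ \tilde m_{j,g}(\xi) := \sum_{n \geq 0} m_{j,g}(N^{-n} \xi), \qquad U_{j,g} := \tilde m_{j,g}(D) \tau_g.$$
The summands are supported in the disjoint annuli $\{ 2N^n < |\xi| < 6N^n \}$, and the seminorms $\|\cdot\|_k$ are dilation invariant. So $\tilde m_{j,g}(D)$ is a real Fourier multiplier of order $0$, and $g \mapsto \tilde m_{j,g}$ is continuous and bounded in each seminorm. In particular $g \mapsto U_{j,g} u$ is continuous from $G_0$ to $H$ for each $u \in H$.

The $n^{\mathrm{th}}$ summand of $U_{j,g}$ equals $\Dil_{N^n} m_{j,g}(D) \tau_g \Dil_{N^{-n}}$. Applying \eqref{repro-eq} on each annulus, we obtain
$$ \int_{G_0} U_{j,g} u\, dg = \sum_{n \geq 0} \langle u, \Dil_{N^n} \psi^j \rangle \Dil_{N^n} \phi^j,$$
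an orthogonal series in $H$. As the trilinear form of $B$ is bounded on $H$, Lemma \ref{triple} now gives
$$ \int_{G_0^3} \langle B(U_{1,g_1} u, U_{2,g_2} v), U_{3,g_3} w \rangle\, dg_1 dg_2 dg_3 = \langle C(u,v), w \rangle.$$
This is a representation of the form \eqref{avg-def}, and Theorem \ref{avg} follows.

\begin{remark}[General profiles]\label{general}
We will not need this, but the same argument yields all of \cite[Theorem 3.2]{tao}. Modulo a gradient, any real profile whose Fourier transform lies in $C^\infty_c(\R^3 \setminus \{0\})$ is the sum of a helical field and a field of negative helicity (defined with $L_{-\xi}$ in place of $L_\xi$). Lemma \ref{repro} holds equally for two fields of negative helicity. Given helicities $s_1,s_2,s_3 \in \{\pm 1\}$, conjugate those $h_j$ with $s_j = -1$; the value $-12\pi$ becomes $\pi(15 s_2 - 20 s_1 - 7 s_1 s_2 s_3)$, which is never zero. The sums may run over all $n \in \Z$, and any ratio $N > 1$ is reduced to a ratio $N^r \geq 11$ by splitting $n$ into residue classes modulo $r$.
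\end{remark}

\section{Reduction to a chain of differential inequalities}\label{ode-sec}

We turn to Theorem \ref{blowup}. Fix $\Lambda \geq 8$ (for instance $\Lambda = 8$), and let $\eps, A > 0$ be parameters, to be specified in \eqref{params}. Using \eqref{packet}, choose a helical $\psi$ with $\|\psi\|_{L^2} = 1$ and Fourier support in $\{1 < |\xi| < 2\}$. The fields
$$ \psi_k := \Dil_{\Lambda^k} \psi \qquad (k \geq 0)$$
are orthonormal in $L^2$. Put $a_n := \Lambda^{5n}$, and define linear functionals on $H$ by
$$ X_k(u) := \langle u, \psi_k \rangle, \qquad \omega_{2n} := a_n (X_{2n+1} + \eps X_{2n}), \qquad \omega_{2n+1} := a_n X_{2n+1}.$$
Our operator and initial data are
$$ \tilde B(u,v) := \tfrac12 \big( C(u,v) + C(v,u) \big), \qquad u_0 := A \psi_0,$$
where
\begin{equation}\label{C-def}
C(u,v) := \sum_{k \geq 0} \omega_k(u) \big( X_k(v) \psi_{k+1} - X_{k+1}(v) \psi_k \big).
\end{equation}
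Thus the $k^{\mathrm{th}}$ term rotates the plane spanned by $\psi_k$ and $\psi_{k+1}$ with angular velocity $\omega_k(u)$.

Since $|X_k(u)| \lesssim \Lambda^{-10k} \|u\|_H$ and $\|\psi_k\|_H \lesssim \Lambda^{10k}$, the series converges absolutely and $\tilde B$ is bounded from $H \times H$ to $H$. Each term of \eqref{C-def} is orthogonal to $v$, which gives \eqref{cancel}. With $N := \Lambda^2$ we have $a_n = N^{5n/2}$ and $\psi_{2n+l} = \Dil_{N^n} \psi_l$. Separating even and odd $k$, we conclude that $\tilde B$ is a symmetric helical cascade operator of ratio $N$, with profiles drawn from $\psi_0,\psi_1,\psi_2$.

Assume, for the sake of contradiction, that $u$ is a global mild solution of \eqref{ans}. Both $u$ and $\tilde B(u,u)$ are continuous in time with values in $H$, so $u$ is continuously differentiable with values in $L^2$, and \eqref{ans} holds in $L^2$. We abbreviate $X_k(u(t))$ and $\omega_k(u(t))$ to $X_k$ and $\omega_k$, and for $n \geq 0$ we set
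\begin{gather*}
x_n := X_{2n}, \qquad y_n := X_{2n+1}, \qquad \nu_n := \|\Delta \psi_{2n+1}\|_{L^2} = \Lambda^{4n} \nu_0, \\
p_0(t) := A, \qquad p_{n+1}(t) := a_n \int_0^t y_n^2, \qquad \sigma_n(t) := a_n \int_0^t p_n.
\end{gather*}
Each $p_n$ is non-negative and non-decreasing, and we have $x_n(0) = p_n(0)$ and $y_n(0) = 0$.

\begin{lemma}[Inequalities of motion]\label{motion}
For all $n \geq 0$ and $t \geq 0$,
\begin{align}
|x_n|, |y_n|, |x_{n+1}| &\leq p_n, \label{m1} \\
|y_n| &\leq \eps p_n e^{\sigma_n}, \label{m2} \\
x_n &\geq p_n - p_{n+1} - \eps a_n \int_0^t p_n |y_n| - \frac{\nu_n}{a_n} \sigma_n, \label{m3} \\
\partial_t y_n &\geq a_n (x_n - x_{n+1}) y_n + \eps a_n x_n^2 - \nu_n p_n. \label{m4}
\end{align}
\end{lemma}

\begin{proof}
Let $P_k$ be the Fourier projection to $\{ |\xi| \geq \Lambda^k \}$, and let $S_k := \|P_k u\|_{L^2}$. We have $P_k \psi_j = \psi_j$ for $j \geq k$ and $P_k \psi_j = 0$ for $j < k$. In particular $|X_j| \leq S_k$ for $j \geq k$.

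Pair \eqref{ans} with $P_{k+1} u$. The Laplacian makes a non-positive contribution, and every term of \eqref{C-def} except the $k^{\mathrm{th}}$ contributes zero. Hence
$$ \tfrac12 \partial_t S_{k+1}^2 \leq \omega_k X_k X_{k+1} \leq |\omega_k X_k| S_{k+1}.$$
So $\partial_t (S_{k+1}^2 + \delta)^{1/2} \leq |\omega_k X_k|$ for every $\delta > 0$, and since $S_{k+1}(0) = 0$ we get
\begin{equation}\label{tail}
S_{k+1}(t) \leq \int_0^t |\omega_k X_k|.
\end{equation}
For $k = 2n+1$ this says that $S_{2n+2} \leq p_{n+1}$. Pairing \eqref{ans} with $P_0 u$ shows in the same way that $S_0 \leq A = p_0$. Thus $S_{2n} \leq p_n$ for all $n \geq 0$, which gives \eqref{m1}.

For $k = 2n$, \eqref{tail} and \eqref{m1} give
$$ |y_n(s)| \leq a_n \int_0^s p_n (|y_n| + \eps p_n).$$
Fix $t$, and put $f(s) := |y_n(s)| + \eps p_n(t)$. As $p_n$ is non-decreasing, we have $f(s) \leq \eps p_n(t) + a_n \int_0^s p_n f$ for $0 \leq s \leq t$. Gronwall's inequality yields \eqref{m2}.

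Finally, pair \eqref{ans} with $\psi_{2n}$ and with $\psi_{2n+1}$:
\begin{align*}
\partial_t x_n &= \partial_t p_n - \partial_t p_{n+1} - \eps a_n x_n y_n + \langle u, \Delta \psi_{2n} \rangle, \\
\partial_t y_n &= a_n (x_n - x_{n+1}) y_n + \eps a_n x_n^2 + \langle u, \Delta \psi_{2n+1} \rangle.
\end{align*}
In both inner products $u$ may be replaced by $P_{2n} u$, so they are at most $\nu_n S_{2n} \leq \nu_n p_n$ in magnitude. Integrating the first equation gives \eqref{m3}, and the second gives \eqref{m4}.
\end{proof}

\section{A single collision}\label{link-sec}

We now study the inequalities of Lemma \ref{motion} for one value of $n$, in units for which the coupling constant and the level reached by the input are both equal to $1$. The time $t_0$ below may be arbitrarily large, and the input may grow arbitrarily after that time.

\begin{proposition}[Abrupt input gives abrupt output]\label{link}
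Let $M \geq 1$, $K := M^2 e^{2M}$ and $0 < \eps \leq 10^{-3} K^{-1}$. Let $x,y,z,p: [0,+\infty) \to \R$ be continuously differentiable, with $y(0) = 0$ and $p$ non-negative and non-decreasing. Write
$$ q(t) := \int_0^t y^2, \qquad \sigma(t) := \int_0^t p,$$
and assume that for all $t \geq 0$,
\begin{gather}
|x|, |z| \leq p, \qquad |z| \leq q, \qquad |y| \leq \eps p e^{\sigma}, \label{h1} \\
x \geq p - q - \eps \int_0^t p |y| - \eps^2 \sigma, \label{h2} \\
\partial_t y \geq (x-z) y + \eps x^2 - \eps^2 p. \label{h3}
\end{gather}
If $t_0 \geq 0$ is a time with
$$ p(t_0) = 1, \qquad \int_0^{t_0} p \leq M,$$
then there is a time $t_1 \in [t_0, t_0 + 1/\eps]$ with
$$ q(t_1) = \frac18, \qquad \int_0^{t_1} q \leq 1.$$
\end{proposition}

\begin{proof}
\emph{First step: little happens before $t_0$.} For $t \leq t_0$, the last bound in \eqref{h1} and the monotonicity of $p$ give
$$ q(t) \leq \eps^2 e^{2M} \int_0^t p^2 \leq \eps^2 e^{2M} M p(t).$$
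Consequently
\begin{equation}\label{early-q}
q(t_0) \leq K \eps^2, \qquad \int_0^{t_0} q \leq K \eps^2.
\end{equation}
Next, drop the term $\eps x^2$ from \eqref{h3} and use an integrating factor. Since $|x-z| \leq 2p$, we obtain
\begin{equation}\label{early-y}
y(t_0) \geq -\eps^2 \int_0^{t_0} \exp\Big( \int_s^{t_0} (x-z) \Big) p(s)\, ds \geq -K \eps^2.
\end{equation}

\emph{Second step: $x$ stays ahead of $z$.} Let $t_1$ be the largest time in $[t_0, t_0 + 1/\eps]$ with $q(t_1) \leq 1/8$; it exists by \eqref{early-q}. On $[t_0,t_1]$ we have
$$ p \geq 1, \qquad |z| \leq q \leq \frac18, \qquad \sigma \leq M + \frac{p}{\eps} \leq \frac{2p}{\eps},$$
and so, by Cauchy-Schwarz,
$$ \int_0^t p |y| \leq (p \sigma q)^{1/2} \leq \frac{p}{2 \sqrt{\eps}}.$$
Inserting these bounds into \eqref{h2}, we find that on $[t_0,t_1]$,
\begin{equation}\label{ahead}
x \geq \Big( \frac78 - \frac{\sqrt \eps}{2} - 2\eps \Big) p \geq \frac34 p, \qquad \text{and hence} \qquad \frac12 \leq x - z \leq 2p.
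\end{equation}

\emph{Third step: exponential growth.} Put $Y := y + \eps/4$, so that $Y(t_0) \geq \eps/8$ by \eqref{early-y}. On $[t_0,t_1]$, we deduce from \eqref{h3}, \eqref{ahead} and $p^2 \geq p$ that
$$ \partial_t Y - (x-z) Y \geq \eps \Big( x^2 - \frac{x-z}{4} - \eps p \Big) \geq \eps \Big( \frac{9}{16} - \frac12 - \eps \Big) p \geq 0.$$
Therefore $Y$ stays positive on this interval, and
\begin{equation}\label{growth}
\partial_t Y \geq \frac12 Y, \qquad Y(t) \geq \frac{\eps}{8} e^{(t-t_0)/2}.
\end{equation}
Let $r(t) := \int_{t_0}^t Y^2$. From $Y^2 \leq 2y^2 + \eps^2/8$ we get
\begin{equation}\label{r-upper}
r(t_1) \leq 2 q(t_1) + \frac{\eps}{8} \leq \frac12.
\end{equation}
If $t_1$ were equal to $t_0 + 1/\eps$, then \eqref{growth} would give
$$ r(t_1) \geq \frac{\eps^2}{64} (e^{1/\eps} - 1) \geq \frac{1}{384 \eps} > \frac12.$$
So $t_1 < t_0 + 1/\eps$, and the maximality of $t_1$ forces $q(t_1) = 1/8$.

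It remains to bound $\int_0^{t_1} q$. By \eqref{growth} we have $\partial_t (Y^2) \geq Y^2$, which integrates to $Y^2 \geq r$. Integrating again and using \eqref{r-upper},
$$ \int_{t_0}^{t_1} r \leq r(t_1) \leq \frac12.$$
Since $Y \geq \eps/8$, we also have $|y| = |Y - \eps/4| \leq Y$, and so $q \leq q(t_0) + r$ on $[t_0,t_1]$. Together with \eqref{early-q} this gives
\[ \int_0^{t_1} q \leq K\eps^2 + \frac{1}{\eps} \cdot K \eps^2 + \frac12 \leq 1. \qedhere \]
\end{proof}

\section{Blowup for the chain}\label{blowup-sec}

We return to the solution $u$ of Section \ref{ode-sec}, and choose
\begin{equation}\label{params}
M := \Lambda^5, \qquad \eps := 10^{-3} M^{-2} e^{-2M}, \qquad A := \eps^{-2} \nu_0.
\end{equation}
Let $A_n := 8^{-n} A$. Because $\Lambda \geq 8$, the dissipation is weak at every scale:
\begin{equation}\label{weak}
\frac{\nu_n}{a_n A_n} = \eps^2 \Big( \frac{8}{\Lambda} \Big)^n \leq \eps^2.
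\end{equation}

\begin{proposition}[Checkpoint times]\label{check}
There are times $0 = T_0 \leq T_1 \leq \dots$ with $T_{n+1} - T_n \leq (\eps a_n A_n)^{-1}$ such that, for every $n \geq 0$,
\begin{equation}\label{induct}
p_n(T_n) = A_n, \qquad \sigma_n(T_n) \leq M.
\end{equation}
\end{proposition}

\begin{proof}
The case $n = 0$ of \eqref{induct} is trivial. Suppose that $T_n$ has been found, and define
$$ (x,y,z,p)(t) := \frac{1}{A_n} (x_n, y_n, x_{n+1}, p_n)\Big( \frac{t}{a_n A_n} \Big).$$
In the notation of Proposition \ref{link}, we then have
$$ q(t) = \frac{1}{A_n} p_{n+1}\Big( \frac{t}{a_n A_n} \Big), \qquad \sigma(t) = \sigma_n\Big( \frac{t}{a_n A_n} \Big).$$
The bounds \eqref{h1} follow from \eqref{m1} (for both $n$ and $n+1$) and \eqref{m2}. The bounds \eqref{h2}, \eqref{h3} follow from \eqref{m3}, \eqref{m4} and \eqref{weak}. By \eqref{induct}, Proposition \ref{link} applies with $t_0 := a_n A_n T_n$. Let $t_1$ be the time that it provides, and set $T_{n+1} := t_1/(a_n A_n)$. Then $0 \leq T_{n+1} - T_n \leq (\eps a_n A_n)^{-1}$, and
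\[ p_{n+1}(T_{n+1}) = \frac{A_n}{8} = A_{n+1}, \qquad \sigma_{n+1}(T_{n+1}) = \frac{a_{n+1}}{a_n} \int_0^{t_1} q \leq \Lambda^5 = M. \qedhere \]
\end{proof}

Since $a_n A_n = (\Lambda^5/8)^n A$ grows geometrically, all the $T_n$ lie in a bounded interval $[0,T]$. The continuous map $u$ is bounded in $H$ on $[0,T]$, so $|y_n| \lesssim \Lambda^{-20n}$ there, uniformly in $n$. But then
$$ 8^{-n-1} A = p_{n+1}(T_{n+1}) \leq \Lambda^{5n} \int_0^T y_n^2 \lesssim \Lambda^{-35n},$$
which is false for large $n$. This contradiction proves Theorem \ref{blowup}, and with it Theorem \ref{main}.

\begin{remark}[The maximal solution]
As $\tilde B$ is bounded from $H \times H$ to $H$, the contraction mapping theorem gives a unique local mild solution, on a time interval whose length depends only on the $H$ norm of the data. So the maximal mild solution starting from $u_0$ has a finite lifespan $T_*$, and $\|u(t)\|_{H^{10}} \to \infty$ as $t \to T_*$.
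\end{remark}

\begin{remark}[Other dissipations]\label{hyper}
Replace $\Delta$ by $-(-\Delta)^\alpha$, where $0 < \alpha < 5/4$. Lemma \ref{motion} holds as before, now with $\nu_n := \|(-\Delta)^\alpha \psi_{2n+1}\|_{L^2} = \Lambda^{4\alpha n} \nu_0$. The bound $\nu_n/(a_n A_n) \leq \eps^2$ in \eqref{weak} persists if we choose $\Lambda \geq 8$ with $\Lambda^{5-4\alpha} \geq 8$, and nothing else changes. This recovers the extension to all supercritical dissipations which was noted in \cite{tao} and worked out in \cite{coic}.
\end{remark}

\begin{remark}[Helicity]
Our solution has only modes of positive helicity. This does not conflict with the global regularity theorem of Biferale and Titi \cite{bt} for the Navier-Stokes equation projected to such modes, since that theorem relies on the conservation of helicity by the nonlinearity, and our $\tilde B$ does not conserve it. Conservation of helicity is not part of Theorem \ref{main}. A device for adding it, starting from odd profiles, is described in \cite[Remark 4.3]{tao}. Odd profiles are also available here, by Remark \ref{general}, since the blowup argument does not use the helicity of $\psi$; we do not go further into this.
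\end{remark}

\end{document}
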